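\documentclass{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\divop}{div}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{On the permanence of large eddies\\ for the Euler and Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the principle of permanence of large eddies for homogeneous flows in $\R^d$ generated by independent eddies
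of any amplitude: an energy spectrum that behaves like $ck^s$ as $k\to0$, with $s<d+1$, keeps its exponent {\em and} its
constant. In particular, Saffman's integral is conserved. For $d=2$ this holds for all times, uniformly in the viscosity
if the eddies are bounded, and at every positive viscosity for Gaussian data. For $d=3$ and $s>0$ it holds for bounded eddies on a
time interval independent of the viscosity. The exponent $d+1$ is sharp for the Euler equation: the spectrum develops the
Batchelor--Proudman term, with a coefficient that is holomorphic in time. Without independence the sharp
threshold in the plane is $s=1$.
\end{abstract}

\section{Introduction}
This paper is concerned with the largest scales of a random incompressible flow that fills the whole space. We consider
\begin{equation}\label{eq:ns}
\left\{
\begin{array}{l}
u_t+u\cdot\nabla u=-\nabla p+\nu\Delta u,\quad\divop u=0,\\
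u|_{t=0}=u_0,
\end{array}
\right.
\end{equation}
on $\R^d$, $d\ge2$, with $0\le\nu\le1$. The case $\nu=0$ is the Euler equation.

A localized eddy does not stay localized. For generic data the pressure produces a tail of order $|x|^{-d-1}$ at once
\cite{DS,BM,MT}. Sultan and Topalov \cite{ST} showed that for the 2d Euler equation this tail is the first term of an
expansion that holds for all times and has coefficients holomorphic in $t$. The tail matters in the theory of turbulence,
where infinitely many eddies interact. There it underlies three classical assertions about the energy spectrum $E(k,t)$
at small wave numbers.

\begin{itemize}
\item[1)] {\em Permanence of large eddies}: if $E(k,0)\sim ck^s$ with $s<d+1$, then $E(k,t)\sim ck^s$ with the
same $c$ (see \cite{Frisch,Lesieur}).
\item[2)] In particular, for $s=d-1$, {\em Saffman's integral} is conserved \cite{Birkhoff,Saffman}.
\item[3)] A steeper spectrum develops a term of order $k^{d+1}$ with a time dependent coefficient
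(Batchelor and Proudman \cite{BP}).
\end{itemize}

The standard decay laws of homogeneous turbulence are derived from 1) and 2). The assertions themselves are usually
obtained from formal Taylor series in $t$, from closures, or by assuming that the correlations of the solution decay at
positive times. We prove them from assumptions on the initial data alone.

Let $P$ be the Leray projector, $P(k)$ its symbol, and $\br{x}:=(1+|x|^2)^{1/2}$. For a Schwartz function $\phi$
denote by $K_\phi$ the kernel of $f\mapsto\phi*P\divop f$. It satisfies
$|K_\phi|+|\nabla K_\phi|\le C\br{x}^{-d-1}$. A divergence free field with $\br{x}^{-(d+1)/2}u\in L^2([0,T]\times\R^d)$ is a
{\em weak solution} if for all such $\phi$ and all $t\in[0,T]$,
\begin{equation}\label{eq:weak}
\phi*u(t)=\phi*u_0+\int_0^t\big(\nu\Delta\phi*u-K_\phi*(u\otimes u)\big)\,d\tau .
\end{equation}
This fixes the pressure and excludes uniformly accelerated frames.

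We call a random field {\em homogeneous} if its law is invariant under translations by $\Z^d$. (A uniform random shift
then makes it invariant under $\R^d$.) Put $\M(f):=\E\int_{[0,1]^d}f\,dx$. The {\em spectral measure} $\mu[u]$ of a
homogeneous field with $\M(|u|^2)<\infty$ is defined by
\[
\int|\hat\phi|^2\,d\mu[u]=\M\big(|\phi*u|^2\big),\qquad\hat\phi(k)=\int e^{-ik\cdot x}\phi(x)\,dx.
\]
For each Borel set $S$ the map $u\mapsto\mu[u](S)^{1/2}$ is a seminorm on jointly homogeneous fields. We write
\[
\En(\kappa,t):=\mu[u(t)]\big(\{|k|\le\kappa\}\big),
\]
and say that $u_0$ {\em has spectrum} $k^s$ if $\En(\kappa,0)\sim c\kappa^{s+1}$ as $\kappa\to0$ with $c>0$.

Our initial data are superpositions of independent eddies,
\begin{equation}\label{eq:data}
u_0(x)=\sum_{j\in\Z^d}v_j(x-j),\qquad
M_j:=\max_{|\alpha|\le d+2}\,\sup_x\,\br{x}^{\beta+|\alpha|}|\partial^\alpha v_j(x)|<\infty,
\end{equation}
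where $\beta>d/2$ and the $v_j$ are independent, identically distributed, divergence free fields with $\E v_j=0$.
No smallness or isotropy is assumed. We consider three cases.
\begin{itemize}
\item[(A)] $d=2$, $0\le\nu\le1$, $M_0$ is a bounded random variable, and $T<\infty$ is arbitrary.
\item[(B)] $d=2$, $0<\nu\le1$, $\E\,e^{cM_0^2}<\infty$ for some $c>0$, and $T<\infty$ is arbitrary.
\item[(C)] $d\ge3$, $0\le\nu\le1$, $\beta>d-1$, $M_0\le M$, and $T=c(d,\beta)/M$ with $c(d,\beta)>0$ small.
\end{itemize}
For a finite non-empty set $J\subset\Z^d$ let $u^J$ be the classical finite energy solution whose initial value is the
sum in \eqref{eq:data} restricted to $J$. We call it a {\em finite cloud}. Let $Q_N:=\Z^d\cap[-N,N]^d$.
Our main result is proven in Section \ref{sec:permanence}.

\begin{theorem}\label{th:main}
In each of the cases {\rm(A)}, {\rm(B)}, {\rm(C)} the clouds $u^{Q_N}$ converge as $N\to\infty$ to a homogeneous
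weak solution $u$ on $[0,T]$ with initial data \eqref{eq:data}. For any $0\le a<\min(\beta-d/2,\,d/2)$,
\begin{equation}\label{eq:main}
\mu[u(t)-u_0]\big(\{|k|\le\kappa\}\big)\le C\kappa^{2+2a},\qquad0<\kappa\le1,\quad0\le t\le T.
\end{equation}
In {\rm(A)} and {\rm(C)} the constant is independent of $\nu$. Consequently, if $u_0$ has spectrum $k^s$ with
$s=2\beta-d-1<d+1$, then for any $\sigma<\min\big(1,(d+1-s)/2\big)$, uniformly in $t\in[0,T]$,
\[
\En(\kappa,t)=\En(\kappa,0)\big(1+O(\kappa^\sigma)\big)\quad\text{as}\quad\kappa\to0.
\]
\end{theorem}

Note that \eqref{eq:main} says more than 1): the large eddies themselves stay in place, and not only their statistics.

\begin{remark}\label{rem:gauss}
By independence, $d\mu[u_0]=(2\pi)^{-d}\,\E|\hat v_0|^2\,dk$. Thus $s=2\beta-d-1$ is the exponent produced by eddies with tails of
order $|x|^{-\beta}$, and the theorem covers $-1<s<3$ for $d=2$ and $0<s<4$ for $d=3$. For $d=2$ let
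\[
\hat g(k):=ik^\perp|k|^{(s-3)/2}e^{-|k|^2}.
\]
Cutting a white noise $\xi$ into unit squares we write $g*\xi$ in the form \eqref{eq:data} with $\beta=(s+3)/2$.
By Fernique's theorem this is case {\rm(B)}. Hence the theorem applies to the usual isotropic Gaussian ensembles at
{\em every} Reynolds number.
\end{remark}

Saffman's ensemble is generated by random impulsive forces. In our notation $v_j=Pm_j$, where the $m_j$ are smooth and
supported in a fixed ball, and $\beta=d$. Since $\hat v_0(k)=P(k)\hat m_0(k)$, estimate \eqref{eq:main} gives assertion 2) in
every direction of $k$.

\begin{corollary}\label{coro:saffman}
For Saffman's ensemble, in any of the three cases, for any bounded Borel set $S$ and any $t\in[0,T]$,
\[
\lim_{\kappa\to0}\kappa^{-d}\mu[u(t)](\kappa S)=(2\pi)^{-d}\int_S\E\Big|P(k)\int m_0\,dx\Big|^2dk .
\]
\end{corollary}

The next theorem gives assertion 3) and shows that the condition $s<d+1$ is sharp. It is proven in Section \ref{sec:bp}.
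We denote by $D^\circ$ the traceless part of a matrix $D$.

\begin{theorem}\label{th:bp}
Assume {\rm(A)} or {\rm(C)} with $\nu=0$ and $\beta>d+1$. Then for $t\in[0,T]$,
\begin{equation}\label{eq:bp}
\En(\kappa,t)=\En(\kappa,0)+I(t)\,\kappa^{d+2}+o(\kappa^{d+2})\quad\text{as}\quad\kappa\to0,
\end{equation}
where $I\ge0$ on $[0,T]$ and $I$ is {\em holomorphic} in a neighborhood of $[0,T]$ in $\C$. If the random matrix
$\big(\int v_0\otimes v_0\,dx\big)^\circ$ is not almost surely constant, then $I(t)>0$ for all but finitely many $t\in[0,T]$.
\end{theorem}

In Section \ref{sec:general} we drop the independence and consider arbitrary homogeneous weak solutions. Throughout the
paper $\phi$ is radial, $0\le\hat\phi\le1$, $\hat\phi=1$ for $|k|\le1$, $\hat\phi=0$ for $|k|\ge2$, and
$\phi_\kappa(x):=\kappa^d\phi(\kappa x)$.

\begin{proposition}\label{prop:general}
Let $u$ be a homogeneous weak solution on $\R^d$, $d\ge2$, defined for all $t\ge0$.
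\begin{itemize}
\item[(i)] If $\int_0^t\M(|u|^4)^{1/2}d\tau<\infty$, then $\mu[u(t)-u_0](\{|k|\le\kappa\})=o(\kappa^2)$. Hence any spectrum
$k^s$ with $s\le1$ is permanent.
\item[(ii)] Let $-1<s<1$ and $\M(|\phi_\kappa*u_0|)\ge c\kappa^{(s+1)/2}$ for small $\kappa$, as is the case for centered Gaussian
data with spectrum $k^s$. Then the Kolmogorov decay law holds as a lower bound: for some $c'>0$ and all large $t$,
\[
\frac1t\int_0^t\M\big(|u(\tau)|^2\big)\,d\tau\ge c'\,t^{-2(s+1)/(s+3)}.
\]
\end{itemize}
\end{proposition}

\begin{proposition}\label{prop:counter}
Let $d=2$, $\nu=0$, and $1<s<3$. There is a bounded ergodic homogeneous solution with smooth initial data of spectrum $k^s$
such that for all small $t>0$ and all $\varepsilon>0$,
\[
\limsup_{\kappa\to0}\kappa^{-2-\varepsilon}\En(\kappa,t)=\infty.
\]
\end{proposition}

In the plane the picture at fixed times is therefore as follows. For $s\le1$ permanence needs only fourth moments.
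For $1<s<3$ it holds for independent eddies, but it does {\em not} follow from the form of the spectrum. From $s=3$ on
it fails even for independent eddies.

\begin{remark}
Three questions remain open. For $s\ge1$ we do not prove permanence up to times that are polynomially large in $1/\kappa$,
which is what the decay laws require. This is the statistical counterpart of the long time question raised in \cite{ST}.
Theorem \ref{th:main} does not cover Gaussian data when $\nu=0$. For $d\ge3$ it is local in time.
\end{remark}

The idea of the proofs is to replace one eddy by an independent copy. The difference of the two solutions is a
localized field living in a flow that does not decay. We show that it obeys the weighted estimates of an isolated eddy,
and that its Fourier transform controls the spectrum. The constants depend only polynomially on the maximal speed.
This is what allows us to treat the Saffman and Gaussian ensembles, whose velocities are unbounded.

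\medskip

\noindent{\em Related work.} The large scale structure of homogeneous turbulence is discussed in
\cite{Birkhoff,BP,Saffman,Frisch,Lesieur}, and in \cite{Davidson} for $d=2$. Long time limitations of the principle are
examined in \cite{ET}. We are not aware of an earlier proof of 1) at arbitrary amplitude. Homogeneous statistical solutions
were constructed in \cite{VF}, and bounded planar solutions are studied in \cite{Zelik,Gallay}. Weighted energy estimates
for flows without decay go back at least to \cite{Zelik}. The probabilistic tools are the Efron--Stein inequality \cite{BLM} and the
martingale decomposition of Gordin \cite{Gordin}, used with resampling as in \cite{Wu}. Combining such tools with
deterministic sensitivity estimates is a familiar method in stochastic homogenization \cite{GO}. The analyticity of
particle trajectories in H\"older classes is due to Serfati \cite{Serfati}. The idea of using it to show that an
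asymptotic coefficient vanishes only at isolated times is taken from \cite{ST}.

\medskip

\noindent{\em Organization of the paper.} Section \ref{sec:locality} contains the weighted estimate for the difference of
two solutions. In Section \ref{sec:clouds} we bound the finite clouds. The statements above are proven in
Sections \ref{sec:permanence}--\ref{sec:general}. The Appendix gives the uniform analyticity of the trajectories.

\section{The difference of two solutions in weighted spaces}\label{sec:locality}
By a {\em classical solution} we mean a solution in $C([0,T],H^{d+2})$. We use the standard facts that such solutions exist
locally, are unique, continue as long as $\int\|\nabla u\|_\infty dt$ is finite, are global for $d=2$, and converge to the
solution of the Euler equation as $\nu\to0$ (see \cite[Ch.~3]{MB}). Set
\[
V:=\sup_{t\le T}\|u(t)\|_\infty,\qquad\Lambda(t):=\int_0^t\|\nabla u\|_\infty\,d\tau,\qquad
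\A(u):=(1+V)\,e^{\Lambda(T)}.
\]

\begin{lemma}\label{lem:conv}
For $|a|<d/2+1$ the kernel $\br{x}^a\br{x-y}^{-d-1}\br{y}^{-a}$ defines a bounded operator on $L^2(\R^d)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:conv}]
Where $\br{x}/2\le\br{y}\le2\br{x}$ we use Young's inequality. Where $\br{y}<\br{x}/2$ the kernel is at most
$C\br{x}^{a-d-1}\br{y}^{-a}$, which is square integrable over this region since $a<d/2+1$. The remaining region is the
same with $x,y$ exchanged and $a$ replaced by $-a$.
\end{proof}

\begin{proposition}\label{prop:locality}
Let $u,u'$ be classical solutions on $[0,T]$, $w:=u-u'$, $|a|<d/2+1$, and $y\in\R^d$. Then, with $C=C(d,a,T)$,
\[
\sup_{t\le T}\big\|\br{x-y}^aw(t)\big\|_2\le C\big(\A(u)\A(u')\big)^C\big\|\br{x-y}^aw(0)\big\|_2 .
\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:locality}]
We may assume that $y=0$. Let $U:=u+u'$. Since $\divop(u\cdot\nabla w)=\divop(w\cdot\nabla u)$, we have
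\[
w_t+u\cdot\nabla w+w\cdot\nabla u'-\nu\Delta w=G,\qquad G:=(1-P)(w\cdot\nabla U)=(1-P)\,\partial_l(w_lU).
\]
Take $\lambda:=1+\sup_t\|u\|_\infty+\sup_t\|u'\|_\infty$ and $\theta(x):=\min(\br{x/\lambda},L)^a$ with $L\ge1$. Uniformly in $L$,
\begin{equation}\label{eq:weight}
|\nabla\theta|\le\frac{C\theta}{\lambda},\qquad
\frac{\theta(x)}{\theta(x')}\le1+\frac{\br{x/\lambda}^a}{\br{x'/\lambda}^a}\le C\br{(x-x')/\lambda}^{|a|}.
\end{equation}
Split $G=G_1+G_2$ with $G_1:=\phi_{1/\lambda}*G$. The field $G_1$ is the convolution of $w\otimes U$ with a kernel bounded by
$C\lambda^{-d-1}\br{x/\lambda}^{-d-1}$. By \eqref{eq:weight} and Lemma \ref{lem:conv}, applied with the exponents $0$ and $a$,
\[
\|\theta G_1\|_2\le C\lambda^{-1}\|U\|_\infty\|\theta w\|_2\le C\|\theta w\|_2 .
\]
The field $G_2$ is obtained from $w\cdot\nabla U$ by the multiplier $(1-\hat\phi(\lambda k))(1-P(k))$. This multiplier is bounded,
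and for $|x|\ge\lambda$ its kernel is $O(\lambda^{-d}|x/\lambda|^{-n})$ for any $n$. Decomposing $\R^d$ into cubes of side $\lambda$ and
using \eqref{eq:weight} we get $\|\theta G_2\|_2\le C\|\nabla U\|_\infty\|\theta w\|_2$.

Now multiply the equation by $\theta^2w$ and integrate. The transport term is at most
$C\lambda^{-1}\|u\|_\infty\|\theta w\|_2^2$, and $\int\theta^2w\cdot\Delta w\le\int|\nabla\theta|^2|w|^2$. Hence
\[
\frac{d}{dt}\|\theta w\|_2^2\le C\big(1+\|\nabla u\|_\infty+\|\nabla u'\|_\infty\big)\|\theta w\|_2^2 .
\]
We apply Gronwall's lemma and let $L\to\infty$. The proof is completed by noting that $\br{x/\lambda}^a$ and $\br{x}^a$ differ by a factor of at
most $\lambda^{|a|}$.
\end{proof}

\section{Bounds for finite clouds}\label{sec:clouds}
In this section we show that $\A(u^J)$ is smaller than any power of the number of eddies. In cases (A) and (C) all
constants here and below are independent of $\nu$.

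\begin{proposition}\label{prop:clouds}
In each of the three cases $u^J$ exists on $[0,T]$, and for any $q<\infty$ and $\varepsilon>0$,
\begin{equation}\label{eq:moments}
\E\,\A(u^J)^q\le C_{q,\varepsilon}(\#J)^\varepsilon .
\end{equation}
In cases {\rm(A)} and {\rm(C)} with $\beta>d$ we have $\sup_{t\le T}\|u^J(t)\|_{C^{1,1/2}}\le C$. This last constant is
independent of $J$ and depends on the eddies only through $\sup_jM_j$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:clouds}]
The moment inequality for sums of independent centered subgaussian variables gives, for $q\ge2$ and $|\alpha|\le3$,
\begin{equation}\label{eq:subgauss}
\big(\E|\partial^\alpha u_0^J(x)|^q\big)^{2/q}\le Cq\sum_{j\in J}\br{x-j}^{-2\beta}.
\end{equation}
The sum is bounded and its integral is $C\,\#J$. Let $B:=1+\|u_0^J\|_{C^2}$. By the Sobolev embedding on unit cubes,
$\E B^q\le(Cq)^{q/2}\#J$ for $q\ge2d$. Hence $\E\,e^{cB^2}\le C\,\#J$. By Jensen's inequality, \eqref{eq:moments} will
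follow once we show that
\begin{equation}\label{eq:goal}
\A(u^J)\le\exp\big(CB\log(2+B)\big).
\end{equation}
We write $u$ for $u^J$ in the rest of the proof.

\medskip

{\em The case $d=2$.} Let $\omega$ be the vorticity and $W:=1+\|\omega(0)\|_{C^1}\le CB$. By the maximum principle,
$\|\omega(t)\|_\infty\le W$ and $\|\nabla\omega(t)\|_\infty\le We^{\Lambda(t)}$. We use the bound of Zelik and Gallay \cite{Zelik,Gallay}:
for planar solutions with bounded velocity and vorticity and $\nu>0$,
\[
\|u(t)\|_\infty\le C\|u(0)\|_\infty\big(1+t\|\omega(0)\|_\infty\big)
\]
with a universal constant. For classical solutions it extends to $\nu=0$ by the inviscid limit. Thus $V\le CBW$.
Each Littlewood--Paley piece of $\nabla u$ at length scale $r$ is bounded by
$C\min(V/r,\|\omega\|_\infty,r\|\nabla\omega\|_\infty)$. Summing over dyadic $r$ we get
\begin{equation}\label{eq:log}
\|\nabla u\|_\infty\le CW\big(\log(2+V)+\log(2+\|\nabla\omega\|_\infty)\big).
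\end{equation}

In case (A) we have $W\le C$, because $\beta+1>2$. Then \eqref{eq:log} gives $\Lambda'\le C\log(2+V)+C\Lambda$.
Hence $\Lambda(T)\le C\log(2+V)$ and $\A(u)\le CB^C$. If $\beta>2$ then $B\le C$. In that case $V$ and $\|\nabla\omega\|_\infty$ are
bounded, and so is $\|u\|_{C^{1,1/2}}$.

In case (B) let $H:=\sup_{t\le T}\|\nabla\omega\|_\infty$. For $0<h\le t$ Duhamel's formula gives
\[
\|\nabla\omega(t)\|_\infty\le C(\nu h)^{-1/2}W+CV(h/\nu)^{1/2}H .
\]
For $t<h$ the same holds with $W$ in place of the first term. Taking $h=c\nu/(1+V)^2$ we get $H\le CW(1+V)/\nu$.
Now \eqref{eq:log} implies \eqref{eq:goal}.

\medskip

{\em Case} (C). Here the lifespan must not depend on $V$. Fix $\gamma$ with $\max(d-\beta,0)<\gamma<1$ and put
\[
[u]:=\|\nabla u\|_{C^{1/2}}+\sup_{x,y}\frac{|u(x)-u(y)|}{\br{x-y}^\gamma}.
\]
We have $[u(0)]\le CM$. Indeed, $\beta+1>d$, and for $r=\br{x-y}$,
\[
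|u(x,0)-u(y,0)|\le CM\Big(\sum_{|j|\le4r}\br{j}^{-\beta}+r\sum_{|j|\ge r}\br{j}^{-\beta-1}\Big)\le CMr^\gamma .
\]
Write $p=p_*+\sum_\rho p_\rho$, where $p_*$ has frequencies $|k|\gtrsim1$ and $p_\rho$, for dyadic $\rho\ge1$, is the
Littlewood--Paley piece with $|k|\approx1/\rho$. Since $-\Delta p=\tr(\nabla u)^2$, we have
$\|\nabla p_*\|_{C^{1,1/2}}\le C[u]^2$. The expression $-\Delta p=\partial_i\partial_l(u_iu_l)$ does not change if we subtract a
constant vector from $u$. Subtracting $u(x)$ when we evaluate at $x$, we get
\[
\|\nabla^np_\rho\|_\infty\le C\rho^{-n}\min\big([u]\rho^\gamma,V\big)^2,\qquad n=1,2.
\]
In particular $|\nabla p_\rho(x)-\nabla p_\rho(y)|\le C[u]^2\rho^{2\gamma-1}\min(1,r/\rho)$. Since $\gamma<1$, summation in $\rho$ gives
\begin{equation}\label{eq:pressure}
[\nabla p]\le C[u]^2,\qquad\|\nabla p\|_\infty\le C[u]\big([u]+\|u\|_\infty\big).
\end{equation}
The fields $u$ and $\nabla u$ solve $f_t+u\cdot\nabla f-\nu\Delta f=g$ with $g=-\nabla p$ and $g=-(\nabla u)^2-\nabla^2p$.
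Represent $f$ by backward characteristics, which are stochastic if $\nu>0$. Two characteristics driven by the same Brownian path
separate by a factor of at most $e^{\Lambda(t)}$. Therefore
\[
[u(t)]\le e^{\Lambda(t)}\Big([u(0)]+C\int_0^t[u]^2d\tau\Big),\qquad\Lambda(t)\le\int_0^t[u]\,d\tau .
\]
It follows that the solution exists and $[u(t)]\le CM$ for $t\le c/M$. The second estimate in \eqref{eq:pressure} and
the maximum principle then give $V\le CB$. This proves \eqref{eq:goal}, and also the last statement, since $B\le C$ for $\beta>d$.
\end{proof}

\section{Permanence of large eddies}\label{sec:permanence}
We first construct the solution. Let $b:=(d+1)/2$ and $\delta:=\min(\beta-d/2,\,1/2)$.

\begin{lemma}\label{lem:limit}
There is a homogeneous weak solution $u$ with initial data \eqref{eq:data} such that for any $q<\infty$ and any $J$ with
$Q_N\subseteq J\subseteq Q_{4N}$,
\begin{equation}\label{eq:limit}
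\Big(\E\sup_{t\le T}\big\|\br{x}^{-b}(u-u^J)(t)\big\|_2^q\Big)^{1/q}\le C_qN^{-\delta/2}.
\end{equation}
The map $(v_j)\mapsto u$ commutes with the translations by $\Z^d$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:limit}]
By \eqref{eq:subgauss} and Minkowski's inequality, for $q\ge2$,
\[
\Big(\E\big\|\br{x}^{-b}(u_0^J-u_0^{Q_N})\big\|_2^q\Big)^{2/q}
\le C_q\int\br{x}^{-d-1}\sum_{j\notin Q_N}\br{x-j}^{-2\beta}dx\le C_qN^{-2\delta}.
\]
Proposition \ref{prop:locality} with $a=-b$, H\"older's inequality, and \eqref{eq:moments} give \eqref{eq:limit} with $u^{Q_N}$ in
place of $u$. Summing over $N,2N,4N,\dots$ we obtain the limit $u$ and \eqref{eq:limit}. Since
$|K_\phi|\le C\br{x}^{-2b}$, we can pass to the limit in \eqref{eq:weak}. By \eqref{eq:limit} the clouds of the
translated cubes $Q_{2N}+y$ have the same limit. This proves the last statement, and hence the homogeneity.
\end{proof}

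\begin{remark}\label{rem:deterministic}
In cases {\rm(A)} and {\rm(C)} with $\beta>d$ no probability is needed. For {\em every} family of eddies with the given bound on $M_j$ the series
\eqref{eq:data} converges absolutely and $\A(u^J)\le C$. Hence $u^{Q_N}$ converges by Proposition \ref{prop:locality}, and the limit is
bounded in $C^{1,1/2}$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{th:main}]
Fix $t\le T$ and $\kappa\le1$, and put
\[
F:=\phi_\kappa*(u(t)-u_0),\qquad F^J:=\phi_\kappa*(u^J(t)-u_0^J),\qquad J:=Q_{2N}.
\]
The left hand side of \eqref{eq:main} is at most $\M(|F|^2)$. The fields $\E u$ and $\E(u\otimes u)$ are $\Z^d$-periodic,
and the Fourier transforms of the integrable kernels $\Delta\phi_\kappa$ and $K_{\phi_\kappa}$ vanish on $2\pi\Z^d$. Hence
$\E F=0$ by \eqref{eq:weak}.

For $y\in Q_N$ we have $Q_N\subseteq J-y\subseteq Q_{4N}$. Moreover, $\|\br{x}^b\phi_\kappa\|_2\le C\kappa^{-1/2}$. By
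Lemma \ref{lem:limit} we conclude that $\E|F(y)-F^J(y)|^2\le C\kappa^{-1}N^{-\delta}$ for all $y\in[-N,N]^d$. Averaging over this cube,
\begin{equation}\label{eq:average}
\M(|F|^2)\le CN^{-d}\int_{\R^d}\Var F^J(y)\,dy+C\kappa^{-1}N^{-\delta}.
\end{equation}

For $j\in J$ let $u^{J,j}$ be the cloud in which $v_j$ is replaced by an independent copy $v_j'$, with norm $M_j'$, and let
$w_j:=u^J-u^{J,j}$. The Efron--Stein inequality \cite[Ch.~3]{BLM} bounds the variance of a function of independent variables by
half the sum of the mean square changes under such replacements. Thus
\begin{equation}\label{eq:es}
\int\Var F^J(y)\,dy\le\frac12\sum_{j\in J}\E\big\|\phi_\kappa*(w_j(t)-w_j(0))\big\|_2^2 .
\end{equation}
With $f_j:=u^J\otimes w_j+w_j\otimes u^{J,j}$ the equation gives
\begin{equation}\label{eq:fourier}
\hat w_j(k,t)-\hat w_j(k,0)=-\int_0^t\big(\nu|k|^2\hat w_j+iP(k)\hat f_j\,k\big)\,d\tau .
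\end{equation}
Since $0\le a<d/2$, Hardy's inequality shows that for any function $h$,
\[
\int_{|k|\le2\kappa}|\hat h|^2dk\le(2\kappa)^{2a}\int|k|^{-2a}|\hat h|^2dk\le C\kappa^{2a}\big\|\br{x-j}^ah\big\|_2^2 .
\]
Since $a<\beta-d/2$, we have $\|\br{x-j}^aw_j(0)\|_2\le C(M_j+M_j')$. We apply Proposition \ref{prop:locality} with $y=j$ and
obtain from \eqref{eq:fourier} that
\[
\big\|\phi_\kappa*(w_j(t)-w_j(0))\big\|_2\le C\kappa^{1+a}\big(\A(u^J)\A(u^{J,j})\big)^C(M_j+M_j').
\]
Together with \eqref{eq:moments}, \eqref{eq:average}, and \eqref{eq:es} this gives, for any $\varepsilon>0$,
\[
\M(|F|^2)\le C_\varepsilon\kappa^{2+2a}N^\varepsilon+C\kappa^{-1}N^{-\delta}.
\]
Take $N\approx\kappa^{-(d+3)/\delta}$. The second term is then $O(\kappa^{d+2})$, and $N^\varepsilon$ is an arbitrarily small
power of $1/\kappa$. We absorb it by starting from a slightly larger $a$. This proves \eqref{eq:main}.

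Finally, \eqref{eq:main} implies that $|\En(\kappa,t)^{1/2}-\En(\kappa,0)^{1/2}|\le C\kappa^{1+a}$. If $s=2\beta-d-1$, then $a$ can be taken
arbitrarily close to $\min(s+1,d)/2$. Dividing by $\En(\kappa,0)^{1/2}\approx\kappa^{(s+1)/2}$ we obtain the last statement.
\end{proof}

\section{The Batchelor--Proudman spectrum}\label{sec:bp}
In this section $\nu=0$ and $\beta>d+1$, so that Remark \ref{rem:deterministic} applies. Let $u'$ be the solution in which
$v_0$ is replaced by an independent copy, and let $w:=u-u'$. We apply Proposition \ref{prop:locality} with $a=b$ to the
finite clouds and pass to the limit. This gives a deterministic bound
\begin{equation}\label{eq:response}
\sup_{t\le T}\|\br{x}^bw(t)\|_2\le C,
\end{equation}
valid both for the limit and for the finite clouds. The same bound holds for $f:=u\otimes u-u'\otimes u'$. Since $b>d/2$,
the matrix
\[
\Theta(t):=\int_{\R^d}f(x,t)\,dx
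\]
is well defined, and $\hat f(k,t)\to\Theta(t)$ as $k\to0$ uniformly in $t$ and in the eddies. For a single planar eddy the traceless
part of $\int u\otimes u\,dx$ drives the first tail coefficient $a_{03}$ of \cite{ST}. The matrix $\Theta$ plays this role for an eddy
that is surrounded by all the others.

\begin{lemma}\label{lem:theta}
The function $\Theta$ extends holomorphically to a neighborhood of $[0,T]$ in $\C$. The neighborhood, and a bound for
$\Theta$ on it, are independent of the eddies.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:theta}]
By \eqref{eq:response} the matrices $\Theta$ of the clouds $Q_N$ converge for real $t$. In view of Vitali's theorem it is enough
to prove the lemma for finite clouds, with constants independent of $N$. Let $X,X'$ be the flows of $u,u'$. They preserve
volume, so
\[
\Theta(t)=\int\big(\dot X\otimes\dot X-\dot X'\otimes\dot X'\big)(y,t)\,dy .
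\]
By Lemma \ref{lem:analytic} in the Appendix, $\dot X(y,\cdot)$ and $\dot X'(y,\cdot)$ are holomorphic and uniformly bounded in a fixed
neighborhood $\mathcal U$ of $[0,T]$. It remains to bound $h:=\dot X-\dot X'$ in $L^1(dy)$ for complex times.

For real $t$ we have $|X-y|\le C$ and $|h|\le|w\circ X|+C|X-X'|$. Hence $\|\br{y}^bh(t)\|_2\le C$ by \eqref{eq:response} and Gronwall's
lemma. By H\"older's inequality there is $\vartheta_0<1$ such that
\begin{equation}\label{eq:theta0}
\int|h(y,t)|^\vartheta dy\le C,\qquad\vartheta_0\le\vartheta\le1,\quad t\in[0,T].
\end{equation}
For $z\in\mathcal U\setminus[0,T]$ write the restriction to $[0,T]$ of the harmonic measure of this slit domain at $z$ as
$\vartheta(z)\pi_z$, where $\pi_z$ is a probability measure. Since $\log|h(y,\cdot)|$ is subharmonic and bounded above,
Jensen's inequality gives
\[
|h(y,z)|\le C\exp\Big(\vartheta(z)\int\log|h(y,t)|\,d\pi_z(t)\Big)\le C\int|h(y,t)|^{\vartheta(z)}d\pi_z(t).
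\]
We have $\vartheta(z)\to1$ as $z$ approaches $[0,T]$. By \eqref{eq:theta0}, $\|h(z)\|_1\le C$ in a smaller neighborhood. The lemma now follows from
the theorems of Fubini and Morera.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:bp}]
Order $\Z^d$ lexicographically. Let $\F_j$ and $\F_j^-$ be generated by the $v_i$ with $i\le j$ and $i<j$, and let
$\Pi_j:=\E(\cdot\,|\F_j)-\E(\cdot\,|\F_j^-)$. These projections are mutually orthogonal. Their sum is the identity on centered square
integrable functions of the eddies: this is clear for functions of finitely many eddies and follows in general by density.
Put $g:=\Pi_0u=\E(w\,|\F_0)$. Since $\Pi_ju$ has the law of $g(\cdot-j)$, for any Schwartz function $\psi$,
\[
\M\big(|\psi*(u-\E u)|^2\big)=\sum_j\E\int_{[0,1]^d}|\psi*g(y-j)|^2dy=\E\|\psi*g\|_2^2 .
\]
The periodic field $\E u$ has mean zero, because $\E F=0$ in the proof of Theorem \ref{th:main}. Hence for $|k|\le1$,
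\begin{equation}\label{eq:density}
d\mu[u(t)]=(2\pi)^{-d}\,\E|\hat g(k,t)|^2\,dk .
\end{equation}

We have $g(0)=v_0$. Since $v_0$ is divergence free and $\beta>d+1$, its integral vanishes and the matrix
$A:=\int v_0\otimes x\,dx$ is antisymmetric. Thus $\hat v_0(k)=-iAk+o(|k|)$. Passing to the limit in \eqref{eq:fourier} we
obtain, uniformly in the eddies,
\[
\hat g(k,t)=-i\big(Ak+P(k)D(t)k\big)+o(|k|),\qquad D(t):=\E\Big(\int_0^t\Theta\,d\tau\,\Big|\,\F_0\Big).
\]
The matrix $D$ is symmetric. Hence $Ak\cdot P(k)Dk=Ak\cdot Dk$ has mean zero on spheres. The mean of $|P(k)Dk|^2$ over the unit
sphere is $\tr(D^\circ)^2/(d+2)$. Integrating \eqref{eq:density} we get \eqref{eq:bp} with
\[
I(t)=\frac{|S^{d-1}|}{(2\pi)^d(d+2)^2}\,\E\tr\big(D^\circ(t)\big)^2 .
\]
This function is nonnegative for real $t$ and holomorphic by Lemma \ref{lem:theta}. Since the eddies are independent and centered,
\[
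\E\big(\dot D(0)\,|\,v_0\big)=\int v_0\otimes v_0\,dx-\E\int v_0\otimes v_0\,dx .
\]
Under the last assumption of the theorem we see that $\dot D^\circ(0)$ is not almost surely zero. Then $\ddot I(0)>0$, and $I$ has finitely many zeros in $[0,T]$.
\end{proof}

\section{Arbitrary homogeneous solutions}\label{sec:general}
Here we use only \eqref{eq:weak} and the scaling $K_{\phi_\kappa}(x)=\kappa^{d+1}K_\phi(\kappa x)$.

\begin{proof}[Proof of Proposition \ref{prop:general}]
Under the assumption in (i) the homogeneous fields $\int_0^tu\,d\tau$ and $R:=\int_0^tu\otimes u\,d\tau$ have finite spectral
measures. The symbol of $K_{\phi_\kappa}$ is $O(|k|)$ and is supported in $|k|\le2\kappa$. Hence \eqref{eq:weak} gives
\[
\M\big(|\phi_\kappa*(u(t)-u_0)|^2\big)\le C\kappa^4+C\kappa^2\mu[R]\big(\{0<|k|\le2\kappa\}\big)=o(\kappa^2).
\]

To prove (ii) let $Y:=\int_0^t\M(|u|^2)\,d\tau$ and $\kappa:=t^{-2/(s+3)}$. We have to show that $Y\ge c'\kappa^{(s-1)/2}$.
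Suppose that $Y\le\varepsilon\kappa^{(s-1)/2}$ with $\varepsilon$ small, since otherwise there is nothing to prove. By \eqref{eq:weak}, for all $\tau\le t$,
\[
\M\big(|\phi_\kappa*(u(\tau)-u_0)|\big)\le C\kappa Y+C\kappa^2(tY)^{1/2}\le C\varepsilon\kappa^{(s+1)/2}+C\varepsilon^{1/2}\kappa
\le\frac c2\,\kappa^{(s+1)/2}.
\]
Hence $\M(|u(\tau)|^2)\ge c''\kappa^{s+1}$ for $\tau\le t$, and $Y\ge c''t\kappa^{s+1}=c''\kappa^{(s-1)/2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:counter}]
Let $v$ be the field $g$ of Remark \ref{rem:gauss} plus a divergence free field in $C_c^\infty$, chosen so that
$S:=\int v\otimes v\,dx$ is not a multiple of the identity. Then $\beta=(s+3)/2>2$ and $|\hat v|^2\sim|k|^{s-1}$ at zero. Put
\[
u_0:=\sum_j\eta_j\xi_j\,v(\cdot-j),
\]
where the $\xi_j$ are independent symmetric signs and $\eta_j\in\{0,1\}$ is a stationary sequence, independent of $\xi$, with $\E\eta_0>0$.
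Then $d\mu[u_0]=(2\pi)^{-2}(\E\eta_0)|\hat v|^2dk$, so $u_0$ has spectrum $k^s$. By Remark \ref{rem:deterministic} there is a homogeneous solution
bounded in $C^{1,1/2}$ for $t\le1$. The bound \eqref{eq:pressure}, which holds also for $d=2$, gives $\|u(t)-u_0\|_\infty\le Ct$.

Let $K(x):=K_\phi(-x)S$. This field is real analytic, has integral zero, and is not identically zero, since $P(k)Sk\not\equiv0$.
Choose a square $Q\subset[-1,1]^2$ with $e:=\int_QK\,dx\ne0$. We have $\E(u_0|\eta)=0$ and
$\E(u_0\otimes u_0|\eta)=\sum_j\eta_j(v\otimes v)(\cdot-j)$. Hence \eqref{eq:weak} gives
\begin{equation}\label{eq:meanflow}
\E\big(\phi_\kappa*u(y,t)\,\big|\,\eta\big)=-t\kappa\Big(\kappa^2\sum_j\eta_jK(\kappa j)+o(1)+O(t)\Big)
\end{equation}
as $\kappa\to0$, uniformly in $\eta$, $t\le1$, and $y\in[0,1]^2$.

Now we choose $\eta$. Let $p_n$ be a rapidly increasing sequence of primes, $\varepsilon_n:=2^{-n-4}$, and $\kappa_n:=1/(\varepsilon_np_n)$.
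Let $\eta^{(n)}$ be the indicator of $\kappa_n^{-1}Q+\tau_n+p_n\Z^2$, where the $\tau_n$ are independent and uniform in $(\Z/p_n\Z)^2$, and set
$\eta:=\max_n\eta^{(n)}$. Since the primes are distinct, $\eta$ is ergodic. As $\xi$ is mixing, $(\eta,\xi)$ is ergodic too.

Consider the event that $\tau_n$ has a representative with $|\tau_n|\le1/(n\kappa_n)$ and that all $\eta^{(m)}$ with $m>n$ vanish for $|j|\le p_n$. Its probability is at least
$c_n:=c(\varepsilon_n/n)^2$. The sequence $\max_{m<n}\eta^{(m)}$ has density $\varrho_n\le1/2$ and a period that is negligible
compared with $1/\kappa_n$. Therefore, on this event,
\[
\kappa_n^2\sum_j\eta_jK(\kappa_nj)=\varrho_n\int K\,dx+(1-\varrho_n)e+o(1)=(1-\varrho_n)e+o(1),\qquad n\to\infty.
\]
For small $t>0$ and large $n$ we conclude from \eqref{eq:meanflow} that $\En(2\kappa_n,t)\ge c\,c_nt^2\kappa_n^2$.
It remains to take $p_n$ so large that $\kappa_n\le e^{-1/c_n}$.
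\end{proof}

\appendix
\section{Appendix: Uniform analyticity of the trajectories}
The following form of Serfati's theorem \cite{Serfati} has constants that do not involve the energy. We include a proof.

\begin{lemma}\label{lem:analytic}
Let $u$ be a classical solution of the Euler equation on $[0,T]$ with $\|u(t)\|_{C^{1,1/2}}\le C_0$, and let $X$ be its flow. Then
$\dot X(y,\cdot)$ is holomorphic and bounded by $C$ in the $r$-neighborhood of $[0,T]$, where $C$ and $r>0$ depend only on $C_0$ and $d$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:analytic}]
Label the particles by their positions at a given time $t_0$. Let $\Gamma$ be the fundamental solution of $\Delta$ and
$k(x,v):=\nabla\partial_i\partial_l\Gamma(x)\,v_iv_l$. This function is homogeneous of degree $1-d$ in $(x,v)$. We subtract $u(x)$ from $u$ in
$-\Delta p=\partial_i\partial_l(u_iu_l)$ and integrate by parts twice. This gives $-\nabla p(x)=\int k(x-x',u(x)-u(x'))\,dx'$. With $Z:=(X,\dot X)$,
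\begin{equation}\label{eq:ode}
\ddot X(y)=\mathcal N(Z)(y):=\int k\big(Z(y)-Z(y')\big)\,dy' .
\end{equation}
We claim that $\mathcal N$ is bounded in $C^{1,1/2}$ when $X-\mathrm{id}$ lies in a small ball and $\dot X$ in any fixed ball of the complex
space $C^{1,1/2}$. It is then holomorphic there, and the lemma follows from Picard's theorem for holomorphic equations in a Banach space.

The part of the integral where $|y-y'|\ge1$ is harmless, as the integrand is $O(|y-y'|^{-d-1})$ in $C^{1,1/2}$ for fixed $y-y'$. The rest is a sum over
dyadic $\rho\le1$ of
\[
\mathcal N_\rho(y):=\int\psi(h/\rho)\,k\big(Z(y)-Z(y-h)\big)\,dh=O(\rho),
\]
where $\psi$ is radial and supported in an annulus. We have
\[
\nabla\mathcal N_\rho(y)=\int L_\rho(y,y')\big(\nabla Z(y)-\nabla Z(y')\big)\,dy',\qquad
L_\rho(y,y'):=\psi\Big(\frac{y-y'}{\rho}\Big)Dk\big(Z(y)-Z(y')\big),
\]
with $|L_\rho|+\rho|\nabla_yL_\rho|\le C\rho^{-d}$. In particular $|\nabla\mathcal N_\rho|\le C\rho^{1/2}$.

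Moreover, $\int L_\rho(y,y')\,dy'=O(\rho^{1/2})$. Indeed, up to this error we may replace $Z(y)-Z(y')$ by $(Ah,BAh)$, where $h=y-y'$ and $A,B$ are
matrices with $A$ close to the identity. The function $x\mapsto Dk(x,Bx)$ is homogeneous of degree $-d$. On the unit sphere it is a sum of products of
a spherical harmonic of degree $4$ or $3$ with a polynomial of degree $2$ or $1$, so its mean is zero. This property is preserved by
the substitution $x=Ah$ for real $A$, and hence, by analyticity, for complex $A$.

It follows that for $\ell:=|y_1-y_2|\le c\rho$,
\[
|\nabla\mathcal N_\rho(y_1)-\nabla\mathcal N_\rho(y_2)|\le C\ell\rho^{-1/2}+C\ell^{1/2}\rho^{1/2}.
\]
For the remaining $\rho$ we use the bound $C\rho^{1/2}$. The sum over $\rho$ is $O(\ell^{1/2})$, which proves the claim.
\end{proof}

\end{document}
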